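\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\debar}{\overline{\partial}}
\newcommand{\Span}{\operatorname{Span}}

\title{\bf A short proof of the Representation Formula\\ for $T$-regular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This work gives a short proof of the Representation Formula of Ghiloni and Stoppato: every $T$-regular function on a $T$-symmetric $T$-slice domain is strongly $T$-regular and real analytic. The proof changes one imaginary unit at a time and compares the Cauchy data of two harmonic functions along a hyperplane. It needs no integral formula, no special polynomials and no Identity Principle for $T$-regular functions. It also covers nonassociative alternative $*$-algebras, and it determines the $T$-symmetric domains on which the formula holds. The Identity Principle, the Maximum Modulus Principle and the series expansion are then recovered with short proofs.
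\end{abstract}

{\footnotesize\tableofcontents}


\section{Introduction}

Holomorphy has been carried from the complex plane to higher-dimensional real algebras in two main ways. One imposes a single Cauchy-Riemann equation in all variables, and leads to Fueter-regular and monogenic functions~\cite{fueter,sudbery,ghs}. The other imposes an equation on each plane through the real axis, and leads to slice-regular and slice-monogenic functions~\cite{gentilistruppa,css,gp}. Xu and Sabadini~\cite{xs} interpolated between the two with their generalized partial-slice monogenic functions. The $T$-regular functions of Ghiloni and Stoppato~\cite{notion,theory} include all of these classes. Here, the space of the variable splits into a \emph{mirror} and $\tau$ further blocks. A slice is spanned by the mirror and by one imaginary unit from each block, and a function is $T$-regular when it is monogenic on every slice.

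This definition does not even ask for continuity across slices. Nevertheless, over an associative algebra and on a $T$-symmetric $T$-slice domain, a $T$-regular function is real analytic and an explicit formula recovers it from any one slice. This is the Representation Formula~\cite[Theorem 7.7]{theory}, the culminating result of that paper. Its conclusion, called strong $T$-regularity, has since been studied in connection with the Fueter-Sce theorem~\cite{fuetersce} and with Dunkl operators~\cite{bp}.

When $\tau=1$, a short proof is known, see~\cite{cgss,xs} and, for nonassociative algebras,~\cite{xsoct,hsx}. One checks that the right-hand side of the formula is regular and agrees with the given function on the mirror, which is a hyperplane in every slice. When $\tau\geq2$, the mirror is too small for this: a nonzero $T$-regular polynomial can vanish on it. The only proof we know of for general $T$ is that of~\cite{theory}, which overcomes the difficulty by a series expansion. It develops integral formulas and an expansion of the Cauchy kernel, constructs polynomials $\T_\kk$, shows that certain adapted derivatives are well defined, and proves by means of mirror $T$-stem functions that each $\T_\kk$ is strongly $T$-regular. The series expansion then gives an Identity Principle. Finally, the right-hand side of the formula is shown to be $T$-regular and the Identity Principle is applied.

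Our aim is a proof that needs none of these steps. Two slices that differ in only one imaginary unit share a hyperplane, and any two slices are linked by $\tau$ such changes. We split the function on each slice into its even and odd parts, which are harmonic. After a normalization, these parts have the same Cauchy data along the shared hyperplane. They are therefore the same for all slices, and this is the Representation Formula. The only results we quote are textbook properties of harmonic functions. Associativity plays no role, so we also obtain the nonassociative case, which~\cite[\S8]{theory} left for future work.

Section~\ref{sec:setting} recalls the definitions of $T$-regular function and of $T$-function.

Section~\ref{sec:representation} contains the main proof. Two short lemmas are established in Subsection~\ref{subsec:cauchydata} and the Representation Formula follows in Subsection~\ref{subsec:formula}. Subsection~\ref{subsec:sharp} characterizes the $T$-symmetric domains where the formula holds: they need not intersect the mirror.

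Section~\ref{sec:further} shows that nothing is lost by taking this route. Subsection~\ref{subsec:identity} proves the Identity Principle and the Maximum Modulus Principle. Subsection~\ref{subsec:series} deduces the series expansion from the Representation Formula, with a smaller bound on its terms than in~\cite{theory}.


\section{$T$-regular functions and $T$-functions}\label{sec:setting}

The notions in this section come from~\cite{notion,theory}. We write them in coordinates that are the same for all slices.

\subsection{Hypercomplex bases}

\begin{assumption}
$A$ is a finite-dimensional alternative real $*$-algebra with unity, and $V\subseteq A$ is a hypercomplex subspace with hypercomplex basis $(v_0,\ldots,v_n)$, $n\geq1$. That is: $v_0=1$ and, for distinct $s,t\geq1$, we have $v_s^c=-v_s$, $v_s^2=-1$ and $v_sv_t=-v_tv_s$. We complete this basis to a basis of $A$, and let $\langle\cdot,\cdot\rangle$ and $\Vert\cdot\Vert$ be the scalar product and norm that make the latter orthonormal.
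\end{assumption}

Throughout the paper, each $x\in V$ acts on $A$ as the operator $a\mapsto xa$, and \emph{products of elements of $V$ are compositions of operators}. Thus, $xx'a$ means $x(x'a)$. When $A$ is associative, this agrees with the product of $A$.

\begin{remark}\label{rmk:clifford}
For $u\in\Span(v_1,\ldots,v_n)$ and $a\in A$, alternativity gives $u(ua)=-\Vert u\Vert^2a$. By polarization, the operator identity
\[uw+wu=-2\langle u,w\rangle\]
holds for all $u,w\in\Span(v_1,\ldots,v_n)$. Moreover, $(r-u)(r+u)=r^2+\Vert u\Vert^2$ for $r\in\rr$, so every nonzero element of $V$ is an invertible operator.
\end{remark}

\subsection{Slices and $T$-regularity}

Fix a list of integers $T=(t_0,\ldots,t_\tau)$ with $0\leq t_0<\ldots<t_\tau=n$ and set $m:=t_0+\tau$. Then $V$ is the orthogonal sum of the \emph{mirror} $V_0:=\Span(v_0,\ldots,v_{t_0})$ and of the blocks
\[V_h:=\Span(v_{t_{h-1}+1},\ldots,v_{t_h})\,,\qquad1\leq h\leq\tau\,.\]
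We write $x^h$ for the component of $x\in V$ in $V_h$. The \emph{$T$-torus} $\torus$ is the set of lists $J=(J_1,\ldots,J_\tau)$ in which each $J_h$ is a unit vector of $V_h$. If $\tau=0$, its only element is the empty list.

We identify $V_0\times\rr^\tau$ with $\rr^{m+1}$ and denote its points by $y=(y_0,\ldots,y_m)=(\alpha,\beta)$, so that $\beta_h=y_{t_0+h}$. We write $\partial_s$ for $\partial/\partial y_s$. Given $J\in\torus$, we set $\beta J:=\beta_1J_1+\ldots+\beta_\tau J_\tau$ and
\[(e_0,\ldots,e_m):=(v_0,\ldots,v_{t_0},J_1,\ldots,J_\tau)\,,\qquad\debar_J:=\sum_{s=0}^me_s\partial_s\,.\]
The map $(\alpha,\beta)\mapsto\alpha+\beta J$ is a linear isometry from $\rr^{m+1}$ onto a subspace of $V$, the \emph{$J$-slice}. Every point of $V$ lies in some slice.

\begin{definition}
Let $\Omega$ be a domain in $V$, i.e., a nonempty connected open set, and let $f:\Omega\to A$. For $J\in\torus$, set
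\[D_J:=\{(\alpha,\beta):\alpha+\beta J\in\Omega\}\,,\qquad f_J:D_J\to A\,,\quad f_J(\alpha,\beta):=f(\alpha+\beta J)\,.\]
The function $f$ is \emph{$T$-regular} if, for each $J\in\torus$, $f_J$ is of class $\mathscr{C}^1$ and $\debar_Jf_J\equiv0$. The domain $\Omega$ is a \emph{$T$-slice domain} if it intersects $V_0$ and every $D_J$ is connected.
\end{definition}

\subsection{Parity and $T$-functions}

The letters $H,K,L$ will denote subsets of $\{1,\ldots,\tau\}$. Let $\overline{\beta}^H$ be obtained from $\beta$ by changing the sign of $\beta_h$ for all $h\in H$. A domain is \emph{$T$-symmetric} if it has the form
\[\Omega_D:=\{\alpha+\beta J:(\alpha,\beta)\in D,\ J\in\torus\}\,.\]
Here, we can and will take $D$ invariant under all reflections $(\alpha,\beta)\mapsto(\alpha,\overline{\beta}^H)$. Since $\alpha+\beta J$ determines $\alpha$ and each $|\beta_h|$, we then have $D_J=D$ for all $J$. In particular, $D$ is open.

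We say that $\phi:D\to A$ has \emph{parity $K$} if it is odd in $\beta_h$ for $h\in K$ and even in $\beta_h$ for $h\notin K$. By taking even and odd parts in each $\beta_h$, any $\phi:D\to A$ is written in exactly one way as $\phi=\sum_K\pi_K\phi$ with $\pi_K\phi$ of parity $K$. Explicitly,
\begin{equation}\label{eq:parity}
\pi_K\phi(\alpha,\beta)=2^{-\tau}\sum_H(-1)^{|K\cap H|}\,\phi(\alpha,\overline{\beta}^H)\,.
\end{equation}
For $K=\{k_1<\ldots<k_p\}$, we set $J_K:=J_{k_1}\cdots J_{k_p}$, with $J_\emptyset:=1$.

\begin{definition}
A function $f:\Omega_D\to A$ is a \emph{$T$-function} if there are functions $F_K:D\to A$ of parity $K$ (the components of a \emph{$T$-stem function}) such that
\begin{equation}\label{eq:stem}
f_J=\sum_KJ_KF_K\qquad\text{for all }J\in\torus\,.
\end{equation}
A $T$-regular $T$-function is called \emph{strongly $T$-regular}.
\end{definition}

Equality~\eqref{eq:stem} forces $F_K=J_K^{-1}\pi_Kf_J$, an inversion formula found in~\cite{gpseveral,theory}. Our task is to show that, for $T$-regular $f$, this expression does not depend on $J$.


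\section{The Representation Formula}\label{sec:representation}

This section uses two facts from~\cite[Chapter 1]{abr}: harmonic functions are real analytic, and a locally uniform limit of harmonic functions is harmonic. An $A$-valued function is called harmonic when its real components are.

\subsection{Cauchy data along a hyperplane}\label{subsec:cauchydata}

Our first lemma is classical.

\begin{lemma}\label{lem:harmonic}
Let $G$ be a domain in $\rr^{m+1}$ and let $\phi\in\mathscr{C}^1(G,A)$.
\begin{enumerate}
\item If $\debar_J\phi\equiv0$ for some $J\in\torus$, then $\phi$ is harmonic.
\item If $\phi$ is harmonic, if $\Sigma:=G\cap\{y_s=0\}$ is nonempty and if $\phi=\partial_s\phi=0$ on $\Sigma$, then $\phi\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\it 1.} By Remark~\ref{rmk:clifford}, $(\partial_0-\sum_{s\geq1}e_s\partial_s)\,\debar_J$ is the Laplacian. The mollifications of $\phi$ are smooth and annihilated by $\debar_J$, whence harmonic, and they converge to $\phi$ locally uniformly.

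{\it 2.} Since $\partial_s^{j+2}\phi=-\sum_{u\neq s}\partial_u^2\partial_s^j\phi$, induction shows that $\partial_s^j\phi$ vanishes on $\Sigma$ for every $j$. Differentiating along $\Sigma$, we see that all partial derivatives of the real analytic function $\phi$ vanish on $\Sigma$. As $G$ is connected, $\phi\equiv0$.
\end{proof}

Let us call $I,J\in\torus$ \emph{$h$-adjacent} if $I_k=J_k$ for all $k\neq h$. One passes from any element of $\torus$ to any other through $\tau$ adjacencies, by replacing the entries one after another.

\begin{lemma}\label{lem:adjacent}
Let $f:\Omega\to A$ be $T$-regular and let $I,J\in\torus$ be $h$-adjacent. On the set $\Sigma:=D_I\cap\{\beta_h=0\}=D_J\cap\{\beta_h=0\}$, we have
\[f_I=f_J\,,\qquad I_h^{-1}\partial_{\beta_h}f_I=J_h^{-1}\partial_{\beta_h}f_J\,.\]
\end{lemma}

\begin{proof}
If $\beta_h=0$, then $\beta I=\beta J$. This gives the first equality. Since $J_h^{-1}=-J_h$, the equation $\debar_Jf_J=0$ reads
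\[J_h^{-1}\partial_{\beta_h}f_J=\sum_{s\neq t_0+h}e_s\partial_sf_J\,.\]
The derivatives on the right are tangent to $\Sigma$, and their coefficients $e_s$ are the same for $I$ and for $J$. Thus, the second equality follows from the first.
\end{proof}

Solving the equation for the normal derivative is the usual first step in a Cauchy problem. It is also used in~\cite[\S5.2]{theory}, to compare derivatives of all orders on arbitrary pairs of slices, and the hyperplane shared by two $\tau$-adjacent slices is noted in~\cite[\S4.1]{theory}. We are about to see that first derivatives on adjacent slices are all that is needed.

\subsection{The formula on $T$-symmetric $T$-slice domains}\label{subsec:formula}

\begin{theorem}[Representation Formula]\label{thm:main}
Let $\Omega_D$ be a $T$-symmetric $T$-slice domain and let $f:\Omega_D\to A$ be $T$-regular. Then $f$ is strongly $T$-regular and real analytic. For all $(\alpha,\beta)\in D$ and all $I,J\in\torus$,
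\begin{equation}\label{eq:representation}
f(\alpha+\beta J)=2^{-\tau}\sum_{K,H}(-1)^{|K\cap H|}\,J_K\,I_K^{-1}\,f(\alpha+\overline{\beta}^HI)\,.
\end{equation}
\end{theorem}

\begin{proof}
Set $F_K^J:=J_K^{-1}\pi_Kf_J$. This function has parity $K$, it is harmonic on $D$ by~\eqref{eq:parity} and Lemma~\ref{lem:harmonic}, and $f_J=\sum_KJ_KF_K^J$.

Let $I,J$ be $h$-adjacent. The set $\Sigma:=D\cap\{\beta_h=0\}$ is nonempty, because $\Omega_D$ intersects the mirror. It is invariant under the reflections, so functions that agree on $\Sigma$ have parity components that agree on $\Sigma$. We claim that $F_K^I$ and $F_K^J$ have the same values and the same normal derivatives on $\Sigma$.
\begin{itemize}
\item If $h\notin K$, both functions are even in $\beta_h$, so their normal derivatives vanish on $\Sigma$. Their values agree on $\Sigma$, because $I_K=J_K$ and $f_I=f_J$ on $\Sigma$.
\item If $h\in K$, both functions are odd in $\beta_h$, so their values vanish on $\Sigma$. For $L:=K\setminus\{h\}$, anticommutation gives $J_K=\eta J_hJ_L$ and $I_K=\eta I_hJ_L$ with the same sign $\eta$. As $\partial_{\beta_h}\pi_K=\pi_L\partial_{\beta_h}$, we have
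\[\partial_{\beta_h}F_K^J=\eta J_L^{-1}\pi_L\big(J_h^{-1}\partial_{\beta_h}f_J\big)\,,\qquad
\partial_{\beta_h}F_K^I=\eta J_L^{-1}\pi_L\big(I_h^{-1}\partial_{\beta_h}f_I\big)\,.\]
These agree on $\Sigma$ by Lemma~\ref{lem:adjacent}.
\end{itemize}
Since $D$ is connected, Lemma~\ref{lem:harmonic} yields $F_K^I=F_K^J$ on $D$. This holds for every adjacent pair, so $F_K:=F_K^J$ does not depend on $J\in\torus$. Thus,~\eqref{eq:stem} holds and $f$ is strongly $T$-regular. Substituting $F_K=I_K^{-1}\pi_Kf_I$ into~\eqref{eq:stem}, with $I\in\torus$ now arbitrary, gives~\eqref{eq:representation}.

It remains to prove that $f$ is real analytic near a given $q\in\Omega_D$. Let $Z:=\{h\geq1:q^h=0\}$ and expand the harmonic function $F_K$ into its Taylor series at $(q^0,\Vert q^1\Vert,\ldots,\Vert q^\tau\Vert)$. For $h\in Z$, this series contains only odd powers of $\beta_h$ if $h\in K$ and only even powers if $h\notin K$. Hence, near that point,
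\[F_K(\alpha,\beta)=\Big(\prod_{h\in K\cap Z}\beta_h\Big)\,G_K(\alpha,\gamma)\,,\]
where $G_K$ is a convergent power series, $\gamma_h:=\beta_h^2$ for $h\in Z$ and $\gamma_h:=\beta_h$ for $h\notin Z$. Write $x$ near $q$ as $x^0+\beta J$ with $\beta_h=\Vert x^h\Vert$. Then~\eqref{eq:stem} becomes
\[f(x)=\sum_Ku_K\,G_K(x^0,\gamma)\,,\qquad
(u_h,\gamma_h)=\begin{cases}
(x^h,\ \Vert x^h\Vert^2)&\text{if }h\in Z\,,\\
(x^h/\Vert x^h\Vert,\ \Vert x^h\Vert)&\text{if }h\notin Z\,,
\end{cases}\]
where $u_K$ is the product of the $u_h$ with $h\in K$, in increasing order. Every $u_h$ and every $\gamma_h$ is real analytic in $x$ near $q$. Therefore, so is $f$.
\end{proof}

For associative $A$, this is~\cite[Theorem 7.7]{theory}. The quaternionic case $T=(0,3)$ goes back to~\cite[Theorem 3.1]{cgss}, and the case $\tau=1$ is treated in~\cite{xs,xsoct,hsx}. The last paragraph of the proof is the elementary, real analytic case of Whitney's description of even and odd functions~\cite{whitney}, which~\cite{theory} invokes for the same purpose.

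\subsection{General $T$-symmetric domains}\label{subsec:sharp}

In the last proof, each hyperplane $\{\beta_h=0\}$ had to intersect $D$, but no point common to all of them was used. This leads to a sharp condition on the domain.

\begin{proposition}
For a $T$-symmetric domain $\Omega_D$, the following are equivalent:
\begin{enumerate}
\item every $T$-regular function on $\Omega_D$ is strongly $T$-regular;
\item for each $h\in\{1,\ldots,\tau\}$ with $\dim V_h\geq2$, there is $x\in\Omega_D$ with $x^h=0$.
\end{enumerate}
When they hold, all conclusions of Theorem~\ref{thm:main} are valid on $\Omega_D$.
\end{proposition}

\begin{proof}
Assume {\it 2}. We only need to show that $F_K^I=F_K^J$ for distinct $h$-adjacent $I,J$, as the rest of the proof of Theorem~\ref{thm:main} is unchanged. If $\dim V_h=1$, then $I_h=-J_h$. Thus, $I_K=\pm J_K$ and $\pi_Kf_I=\pm\pi_Kf_J$, both signs being negative exactly when $h\in K$, and the equality follows. Now let $\dim V_h\geq2$. The image $D^+$ of $\Omega_D$ under $x\mapsto(x^0,\Vert x^1\Vert,\ldots,\Vert x^\tau\Vert)$ is connected and intersects $\{\beta_h=0\}$. Since $D$ is the union of the reflections of $D^+$, every connected component of $D$ intersects $\{\beta_h=0\}$. The Cauchy data of $F_K^I$ and $F_K^J$ agree as before, and we apply Lemma~\ref{lem:harmonic} on each component.

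If {\it 2} fails for some $h$, set $f(x):=1$ when $x^h\in\rr v_{t_h}$ and $f(x):=0$ otherwise. Then $f_J\equiv1$ if $J_h=\pm v_{t_h}$, and $f_J\equiv0$ for all other $J$. Thus, $f$ is $T$-regular. It is not a $T$-function, because $\pi_\emptyset f_J$ depends on $J$.
\end{proof}

\begin{example}
If $\tau\geq2$, then every $T$-regular function on $V\setminus V_0$ is strongly $T$-regular and real analytic, although this domain avoids the mirror.
\end{example}

For $\tau=1$, compare with~\cite[\S2.5]{hsx}. The function used in the second half of the proof is modeled on examples given for $\tau=1$ in~\cite{xs} and in~\cite[\S4.2]{theory}.


\section{Identity Principle and series expansion}\label{sec:further}

We now recover the results that precede the Representation Formula in~\cite[\S7.1]{theory}. Nothing in this section was used above.

\subsection{Identity Principle and Maximum Modulus Principle}\label{subsec:identity}

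\begin{theorem}[Identity Principle]\label{thm:identity}
Let $f,g$ be $T$-regular on a $T$-slice domain $\Omega$. If, for some $I\in\torus$, the functions $f_I$ and $g_I$ agree on a set of Hausdorff dimension greater than $m-1$, then $f=g$.
\end{theorem}

\begin{proof}
We may assume $g\equiv0$. Suppose $f_I\not\equiv0$. Since $f_I$ is real analytic on the domain $D_I$, each of its zeros $y$ has finite order. Hence, some partial derivative $\psi$ of $f_I$, possibly of order zero, has $\psi(y)=0$ and $d\psi_y\neq0$. If $d\psi_y$ had rank one, we could write $\partial_s\psi(y)=c_sa$ with $0\neq c\in\rr^{m+1}$ and $0\neq a\in A$. The equation $\debar_I\psi=0$ would give $(\sum_sc_se_s)a=0$, contradicting Remark~\ref{rmk:clifford}. Thus, for two real components $\psi_i,\psi_j$ of $\psi$, the point $y$ lies in the $(m-1)$-dimensional submanifold $\{\psi_i=\psi_j=0,\ d\psi_i\wedge d\psi_j\neq0\}$. There are countably many choices of $\psi,i,j$, so the zero set of $f_I$ has Hausdorff dimension at most $m-1$. This contradicts the hypothesis, whence $f_I\equiv0$.

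If $J$ is $h$-adjacent to $I$, Lemma~\ref{lem:adjacent} shows that $f_J$ and $\partial_{\beta_h}f_J$ vanish on $D_J\cap\{\beta_h=0\}$. This set is nonempty because $\Omega$ intersects the mirror, so $f_J\equiv0$ by Lemma~\ref{lem:harmonic}. In $\tau$ such steps we reach any element of $\torus$.
\end{proof}

For associative $A$ and Hausdorff dimension at least $m$, this is~\cite[Theorem 7.3]{theory}. The bound on the zero set in the first paragraph is an elementary instance of a theorem of B\"ar on first order elliptic systems~\cite{baer}. We now obtain~\cite[Proposition 7.4]{theory} in the usual way.

\begin{proposition}[Maximum Modulus Principle]
Let $f$ be $T$-regular on a $T$-slice domain $\Omega$. If $\Vert f\Vert$ attains its supremum at some $q\in\Omega$, then $f$ is constant.
\end{proposition}

\begin{proof}
Set $a:=f(q)$ and let $q$ lie in the $J$-slice. The harmonic function $\langle f_J,a\rangle$ attains its maximum $\Vert a\Vert^2$ in the domain $D_J$, so it is constant. Thus, $\Vert f_J-a\Vert^2=\Vert f_J\Vert^2-\Vert a\Vert^2\leq0$. By Theorem~\ref{thm:identity}, $f\equiv a$.
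\end{proof}

\subsection{Expansion at a point of the mirror}\label{subsec:series}

Let $\epsilon_1,\ldots,\epsilon_m$ be the standard basis of $\zz^m$. For $\kk=(k_1,\ldots,k_m)\in\nn^m$ and $J\in\torus$, we set $|\kk|:=\sum_sk_s$, $\kk!:=\prod_sk_s!$ and
\[\partial^\kk:=\partial_1^{k_1}\cdots\partial_m^{k_m}\,,\qquad J^\kk:=J_\tau^{k_{t_0+\tau}}\cdots J_1^{k_{t_0+1}}\,.\]
We let $\omega\geq1$ denote the least constant such that $\Vert xa\Vert\leq\omega\Vert x\Vert\Vert a\Vert$ for all $x\in V$, $a\in A$. The next definition comes from~\cite[\S5.1]{theory}. By our convention, $\T_\kk(x)$ is an operator on $A$.

\begin{definition}\label{def:Tk}
Set $\T_0:=1$ and $\T_\kk:=0$ for $\kk\in\zz^m\setminus\nn^m$. For $\kk\in\nn^m\setminus\{0\}$ and $x=\sum_{s=0}^nx_sv_s$, set
\[|\kk|\,\T_\kk(x):=\sum_{s=1}^mk_s\,\T_{\kk-\epsilon_s}(x)\,\xi_s\,,\qquad
\xi_s:=\begin{cases}
x_s-(-1)^\nu x_0v_s&\text{if }s\leq t_0\,,\\
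(-1)^{b_s}\big(x_0+(-1)^{\nu-k_s}x^{s-t_0}\big)&\text{if }s>t_0\,,
\end{cases}\]
where $\nu:=\sum_{u>t_0}k_u$ and $b_s:=\sum_{u>s}k_u$.
\end{definition}

Convergence will come from the following standard facts, see~\cite[Chapter 5]{abr}.

\begin{remark}\label{rmk:spherical}
Let $\phi$ be a real harmonic function on the ball $\{\Vert y\Vert<R\}$ of $\rr^{m+1}$ and let $P_k$ be the part of degree $k$ of its Taylor series at $0$. Then $\sum_kP_k$ converges to $\phi$ locally uniformly in the ball. The $P_k$ are pairwise orthogonal in $L^2(S)$, where $S$ is the unit sphere with its normalized measure. Moreover, $\max_S|P_k|\leq\sqrt{d_k}\,\Vert P_k\Vert_{L^2(S)}$, where $d_k\leq\binom{k+m}{m}$ is the dimension of the space of spherical harmonics of degree $k$ (the zonal harmonics, which reproduce this space, have $L^2$ norm $\sqrt{d_k}$). Rescaling, applying Bessel's inequality and summing over real components, we find for $A$-valued harmonic $\phi$ and $0<r<R$ that
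\begin{equation}\label{eq:bound}
\Vert P_k(y)\Vert\leq\binom{k+m}{m}^{1/2}\Big(\frac{\Vert y\Vert}{r}\Big)^k\max_{\Vert z\Vert=r}\Vert\phi(z)\Vert\,.
\end{equation}
\end{remark}

\begin{theorem}[Series expansion]
Let $f$ be $T$-regular on a domain containing the open ball $B=B(p,R)$ of $V$, with $p\in V_0$. Then $c_\kk:=\frac1{\kk!}(J^\kk)^{-1}\partial^\kk f_J(p,0)$ does not depend on $J\in\torus$, and
\[f(x)=\sum_{k\in\nn}\sum_{|\kk|=k}\T_\kk(x-p)\,c_\kk\qquad\text{for all }x\in B\,.\]
The series in $k$ converges normally in $B$. More precisely, for $0<r_1<r_2<R$ and $I\in\torus$,
\[\max_{\Vert x-p\Vert\leq r_1}\Big\Vert\sum_{|\kk|=k}\T_\kk(x-p)\,c_\kk\Big\Vert\leq(1+\omega^2)^\tau\binom{k+m}{m}^{1/2}\Big(\frac{r_1}{r_2}\Big)^k\max_{\Vert y-(p,0)\Vert=r_2}\Vert f_I(y)\Vert\,.\]
\end{theorem}

\begin{proof}
Translations along $V_0$ preserve $T$-regularity, so we assume $p=0$. Theorem~\ref{thm:main} applies on $B$ and gives $f_J=\sum_KJ_KF_K$. By parity, $\partial^\kk F_K(0)=0$ unless $K=\{h:k_{t_0+h}\text{ is odd}\}$. For this $K$ we have $J^\kk=\pm J_K$, with a sign depending only on $\kk$. Thus, $\kk!\,c_\kk=\pm\partial^\kk F_K(0)$ does not depend on $J$.

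Let $P_k^J$ be the part of degree $k$ of the Taylor series of $f_J$ at $0$. Then $f_J=\sum_kP_k^J$ for $\Vert y\Vert<R$, by Remark~\ref{rmk:spherical}. Taking parts of degree $k$ in~\eqref{eq:representation}, we get $P_k^J=\sum_KJ_KI_K^{-1}\pi_KP_k^I$. The operator $J_KI_K^{-1}$ has norm at most $\omega^{2|K|}$, these bounds add up to $(1+\omega^2)^\tau$, and $\pi_K$ does not increase the maximum norm on $\{\Vert y\Vert\leq r_1\}$. In view of~\eqref{eq:bound}, both the expansion and the estimate will follow from the identity
\begin{equation}\label{eq:homogeneous}
P_k^J(\alpha,\beta)=\sum_{|\kk|=k}\T_\kk(x)\,c_\kk\,,\qquad x=\alpha+\beta J\,.
\end{equation}

To prove it, fix $J$ and set $\zeta_s:=y_s-y_0e_s$ for $1\leq s\leq m$. The polynomial $P=P_k^J$ has $\debar_JP=0$, so Euler's identity reads $kP=\sum_{s=1}^m\zeta_s\partial_sP$. The same argument applies to the derivatives of $P$. After $k$ steps,
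\[P=\frac1{k!}\sum_{s_1,\ldots,s_k=1}^m\zeta_{s_1}\cdots\zeta_{s_k}\,\partial_{s_1}\cdots\partial_{s_k}P=\sum_{|\kk|=k}\PP_\kk\,J^\kk c_\kk\,,\]
where $\PP_\kk$ is the average of the $k!/\kk!$ ordered products containing each $\zeta_s$ exactly $k_s$ times. Sorting these products by their last factor gives $|\kk|\,\PP_\kk=\sum_{s:\,k_s\geq1}k_s\PP_{\kk-\epsilon_s}\zeta_s$. By Definition~\ref{def:Tk} and induction on $|\kk|$, we obtain $\PP_\kk J^\kk=\T_\kk(x)$, whence~\eqref{eq:homogeneous}, as soon as
\[\zeta_sJ^\kk=J^{\kk-\epsilon_s}\xi_s\qquad\text{whenever }k_s\geq1\,.\]
For $s\leq t_0$, this holds because $\zeta_s=x_s-x_0v_s$, $v_sJ^\kk=(-1)^\nu J^\kk v_s$ and $J^\kk=J^{\kk-\epsilon_s}$. For $s=t_0+h$, it holds because $\zeta_s=\beta_h-x_0J_h$, $\beta_hJ_h=x^h$ and
\[J^\kk=(-1)^{\nu-k_s-b_s}J^{\kk-\epsilon_s}J_h\,,\qquad-J_hJ^\kk=(-1)^{b_s}J^{\kk-\epsilon_s}\,.\qedhere\]
\end{proof}

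For associative $A$, this expansion is~\cite[Theorem 7.2]{theory}. There, $\kk!\,c_\kk$ is denoted by $\delta^{(0,\kk)}f(p)$, and the estimate has the larger factor $\omega^2\sqrt2\binom{k+m}{m}$ in place of $\binom{k+m}{m}^{1/2}$. Deriving the Fueter polynomials $\PP_\kk$ from Euler's identity is classical, see~\cite{sudbery,ghs}. The equality $\PP_\kk J^\kk=\T_\kk$ and its proof by commutation are due to~\cite[\S5.1]{theory}.


\end{document}
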